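\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\om}{\omega}
\newcommand{\ob}{\bar\omega}

\begin{document}

\title{Ternary number walls and bounded diagonal orbits in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wynn's cross rule is the form taken by Dodgson's determinant identity in the Pad\'e table. We show that in characteristic two it is self-similar: replacing every entry by an explicit block of nine monomials turns solutions into solutions. We deduce that, for every even $q\ge16$, the diagonal group acting on
$$\PGL_2(\F_q[t,t^{-1}])\backslash\big(\PGL_2(\F_q((t)))\times\PGL_2(\F_q((t^{-1})))\big)$$
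has a compact invariant set which contains no compact orbit and no orbit coming from a quaternion algebra over a subfield. So the analogue of Margulis' conjecture on bounded orbits fails here even when such subfields are allowed for. As a corollary we obtain explicit number walls with a quadrant free of zeros. We do not settle the related $t$-adic Littlewood conjecture in characteristic two.
\end{abstract}

\section{Introduction}

The Toeplitz determinants $T_{m,n}=\det(c_{m+i-j})_{i,j=1}^n$ of a sequence $(c_k)$ form its \emph{number wall}. They satisfy the Dodgson relation
\begin{equation}\label{dod}
T_{m,n+1}T_{m,n-1}+T_{m+1,n}T_{m-1,n}=T_{m,n}^2 .
\end{equation}
Over a finite field one expects this recurrence to run into zeros. The $t$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} amounts to saying that the blocks of zeros are always unbounded \cite{ANL}. It was disproved in characteristic 3 by Adiceam, Nesharim and Lunnon \cite{ANL}, in further characteristics in \cite{GR,AB}, and in all odd characteristics by Lai and Sprang \cite{LS}. Characteristic two is open (see \cite{Hof}), and Lunnon \cite{Lun} conjectured that there are no counterexamples over $\F_2$.

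Behind this problem there is a question about bounded orbits (cf.\ \cite{EK}). Let $F=\F_q$, $K=F(t)$, $K_0=F((t))$, $K_\infty=F((t^{-1}))$, and
$$G=\PGL_2(K_0)\times\PGL_2(K_\infty),\qquad \Gamma=\PGL_2(F[t,t^{-1}]),\qquad X=\Gamma\backslash G .$$
The group $A\subset G$ of pairs of diagonal matrices acts on $X$ from the right. The orbit of $\Gamma g$ is determined by its four \emph{ends}, which are the images under $g$ of the fixed points of $A$. Two of them lie in $\PP^1(K_0)$ and two in $\PP^1(K_\infty)$, and they are defined up to the action of $\Gamma$.

In the analogous problems in characteristic zero, the conjecture of Margulis \cite{M1} predicts that bounded orbits are compact. In positive characteristic subfields provide a second source of examples. Their role was made clear by Einsiedler, Lindenstrauss and Mohammadi \cite{ELM} in their study of invariant measures of positive entropy.

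In our setting these examples are as follows. Let $k\subset K$ be a subfield of finite index such that the places $0,\infty$ restrict to two distinct places of $k$, and no other place of $K$ lies above these. Let $k_0\subset K_0$ and $k_\infty\subset K_\infty$ be the completions. Let $C$ be a smooth conic over $k$ \emph{without $k$-points}, given with an isomorphism $C_K\cong\PP^1_K$. We call an orbit \emph{quaternionic} if, for some such data, its ends lie in $C(k_0)$ and $C(k_\infty)$. All quaternionic orbits are bounded (Lemma \ref{cpt} below).

The natural form of Margulis' conjecture for $X$ is therefore that every bounded orbit is compact or quaternionic. In odd characteristic it can be tested on the bounded orbits produced by the counterexamples above. In characteristic two these are not available, and we know of no earlier result on the question.

We prove that this statement is false for every even $q\ge16$, in a strong form: \emph{there is a non-empty compact $A$-invariant subset of $X$ in which no orbit is compact or quaternionic} (Theorem \ref{main}).

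The construction is explicit. Let $\om$ and $\ob=\om^2$ be the primitive cube roots of unity in $\F_4$, and put
\begin{equation}\label{P}
P(t)=\prod_{j\ge0}\frac{1+\om t^{3^j}}{1+\ob t^{3^j}}=1+t+\ob t^2+\ob t^3+\ob t^6+\dots
\end{equation}
Define a sequence by
\begin{equation}\label{c}
\sum_{k\in\Z}c_kt^k=uP(t)+vP(t^{-1})^{-1},
\end{equation}
where $u,v\in\overline{\F}_2^{\,\times}$ and the order of $u/v$ is not a power of 3. We show that $T_{m,n}\neq0$ whenever $|m|\le n$. The first values are
$$T_{0,1}=u+v,\quad T_{1,1}=u,\quad T_{0,2}=u^2+uv+v^2,\quad T_{1,2}=u(\om u+\ob v),\quad T_{2,2}=u^2 .$$

The idea of controlling a number wall by a substitution goes back to \cite{Lun,ANL}. Descent along a functional equation is the method of \cite{LS}, where the map $t\mapsto t^2$ is combined with a quadratic non-residue. Finite fields of characteristic two have no non-residues. We use instead the map $t\mapsto t^3$ and an identity special to this characteristic.

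Our result falls short of the $t$-adic Littlewood conjecture itself, which concerns the whole half-plane $n\ge0$. The last section explains where the construction stops.

\section{Wynn's cross rule and the ternary substitution}

From now on $q\ge16$ is a power of 2. Define a cyclic group $M\ni\om$ by
$$M=F^\times\ \text{ if } q\equiv1\ (\mathrm{mod}\ 3),\qquad M=\{z:z^{q+1}=1\}\ \text{ if } q\equiv2\ (\mathrm{mod}\ 3).$$
The equation $2^a\pm1=3^b$ has no solutions with $a\ge4$, so the order of $M$ is not a power of 3.

We fix a coordinate $w$ on $\PP^1$, defined over $F(\om)$, in which $M\subset\PP^1(F)$. In the first case this is the usual coordinate. In the second case it is obtained by a Cayley transform, which identifies $\PP^1(F)$ with $M$. All formulae below are written in this coordinate.

Call a point $(x,y)\in\Z^2$ a \emph{site} if $x+y$ is odd, and a \emph{face} if $x+y$ is even. The \emph{neighbours} of a site $s$ are the four sites $s+d$ with $d=(\pm1,\pm1)$. A function $Z$ from the sites to $M$ is an \emph{admissible table} if
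\begin{enumerate}
\item[(i)] for neighbouring sites $s,s'$ the order of $Z(s)/Z(s')$ is not a power of 3, and in particular $Z(s)\ne Z(s')$;
\item[(ii)] at every face $p$ we have $Z(p+(1,0))\ne Z(p-(1,0))$ and $Z(p+(0,1))\ne Z(p-(0,1))$;
\item[(iii)] at every site $s$,
\begin{equation}\label{wynn}
\sum_{d}\frac1{Z(s)+Z(s+d)}=0 .
\end{equation}
\end{enumerate}
Relation (\ref{wynn}) is Wynn's cross rule \cite{W} for the values of Pad\'e approximants at a point. Its usual signs are invisible in characteristic two.

Admissible tables exist. Let $u,v\in M$ be such that the order of $z=u/v$ is not a power of 3. Put
\begin{equation}\label{seed}
Z(0,1)=v,\quad Z(1,0)=vz=u,\quad Z(-1,0)=vz^2,\quad Z(0,-1)=vz^3,
\end{equation}
and extend $Z$ with periods $(2,2)$ and $(2,-2)$. The ratios of neighbouring values are $z^{\pm1}$ and $z^{\pm2}$, condition (ii) holds since $z^3\neq1$, and the terms of (\ref{wynn}) cancel in pairs.

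The \emph{ternary substitution} $Z\mapsto SZ$ is defined by
\begin{equation}\label{S}
\begin{aligned}
SZ(3s)&=Z(s), & SZ(3s\pm(2,0))&=\ob Z(s),\\
SZ(3s+d)&=Z(s)^2/Z(s+d),\qquad & SZ(3s\pm(0,2))&=\om Z(s).
\end{aligned}
\end{equation}
The nine offsets represent all the classes modulo 3, so each site receives exactly one value. In a picture,
$$
\begin{matrix} a&&b\\ &u&\\ c&&e\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}
&&\om u&&\\ &u^2/a&&u^2/b&\\ \ob u&&u&&\ob u\\ &u^2/c&&u^2/e&\\ &&\om u&&
\end{matrix}
$$

\begin{thm}\label{sub}
If $Z$ is an admissible table, then so is $SZ$.
\end{thm}

\begin{proof}
Put $f(z)=1/(1+z)$. Relation (\ref{wynn}) says that $\sum_d f\big(Z(s+d)/Z(s)\big)=0$. In characteristic two we have
\begin{equation}\label{dist}
f(z)+f(z^{-1})=1,\qquad f(z)+f(\om z)+f(\ob z)=3f(z^3)=f(z^3).
\end{equation}
We list the four ratios at each site of $SZ$, writing $u=Z(s)$.

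At $3s$ the ratios are the inverses of the four ratios of $Z$ at $s$. By the first identity the sum changes by $4=0$.

At $3s+d$ the value is $u^2/v$, where $v=Z(s+d)$. The neighbouring values are $u$, $\om u$, $\ob u$ and $v^2/u$. The ratios are $z,\om z,\ob z,z^3$ with $z=v/u$, and the sum vanishes by the second identity.

At $3s+(2\varepsilon,0)$, where $\varepsilon=\pm1$, the value is $\ob u$. The neighbouring values are $u^2/v_\pm$ and $\om v_\pm$, where $v_\pm=Z(s+(\varepsilon,\pm1))$. The ratios form two pairs of mutually inverse elements $\om u/v_\pm$ and $\ob v_\pm/u$, so the sum is $1+1=0$. The sites $3s\pm(0,2)$ are treated in the same way, with $\om$ and $\ob$ exchanged.

Every ratio on this list has the form $\om^jz^{\pm1}$ or $z^3$, where $z$ is a ratio of neighbouring values of $Z$. This proves (i), and shows that all the terms above are defined. Hence (iii) holds too.

It remains to check (ii). Let $p$ be a face and $s$ a site, and let $\varepsilon,\eta=\pm1$.
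\begin{itemize}
\item At $3p$ the two pairs of opposite values are those of $Z$ at $p$, multiplied by $\ob$ and by $\om$.
\item At $3p+(\varepsilon,\eta)$ they are $\{\om v,u^2/v\}$ and $\{\ob u,v^2/u\}$, where now $u=Z(p+(\varepsilon,0))$ and $v=Z(p+(0,\eta))$. They consist of distinct elements by (i).
\item At $3s+(\varepsilon,0)$ they are $\{u,\ob u\}$ and $\{u^2/v_+,u^2/v_-\}$, with $u=Z(s)$. Here $v_+\neq v_-$ by (ii) at the face $s+(\varepsilon,0)$. The faces $3s+(0,\eta)$ are similar.
\end{itemize}
This exhausts all the faces.
\end{proof}

Let $\mathcal A$ be the set of admissible tables. It is compact in the product topology and invariant under translations by vectors with even coordinate sum. Below, ``translate'' refers to such vectors.

Let $\Omega_n$ be the set of translates of the tables in $S^n\mathcal A$. It is a finite union of translates of $S^n\mathcal A$, hence compact, and $\Omega_{n+1}\subset\Omega_n$ by Theorem \ref{sub}. Therefore
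$$\Omega=\bigcap_{n\ge0}\Omega_n$$
is non-empty, compact and translation invariant.

\section{Transfer matrices and bounded orbits}

We pass from tables to orbits by a zero curvature representation, of the kind which is standard for discrete Toda equations (see e.g.\ \cite{BS}). For distinct $u,v\in M$ put
\begin{equation}\label{D}
D(u,v)=D(u,v;t)=\frac1{u+v}\begin{pmatrix}u+tv&uv(1+t)\\1+t&v+tu\end{pmatrix}.
\end{equation}
This matrix has eigenvectors $(u,1)^T$ and $(v,1)^T$, with eigenvalues $1$ and $t$. As a M\"obius map it multiplies $(w-u)/(w-v)$ by $t$. Since $u,v\in\PP^1(F)$, it defines an element of $\Gamma$, and in $\Gamma$ we have $D(v,u)=D(u,v)^{-1}$.

\begin{lemma}\label{flat}
For every admissible table $Z$ there are unique elements $G_p\in\Gamma$, indexed by the faces, such that $G_{(0,0)}=1$ and
\begin{equation}\label{G}
G_{p+(\varepsilon,\eta)}=G_p\,D\big(Z(p+(\varepsilon,0)),\,Z(p+(0,\eta))\big),\qquad\varepsilon,\eta=\pm1 .
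\end{equation}
\end{lemma}

\begin{proof}
Reversing a step exchanges the two arguments of $D$. So it is enough to compare the two paths from $s-(1,0)$ to $s+(1,0)$ around a site $s$. Put $u=Z(s)$. The two paths give the products $D(u,a)D(b,u)$ with $a=Z(s+(-1,\eta))$, $b=Z(s+(1,\eta))$, for $\eta=\pm1$.

Use the coordinate $\zeta=1/(w-u)$, and let $\alpha=1/(a-u)$, $\beta=1/(b-u)$. Then $D(b,u)$ multiplies $\zeta-\beta$ by $t$, and $D(u,a)$ divides $\zeta-\alpha$ by $t$. Their product is
$$\zeta\mapsto\zeta+(\alpha-\beta)(1-t^{-1}).$$
By (\ref{wynn}) it does not depend on $\eta$.
\end{proof}

Consider the Bruhat--Tits trees of $\PGL_2(K_0)$ and $\PGL_2(K_\infty)$ (see \cite{Se}). Their base vertices $o_0,o_\infty$ are the classes of the lattices $O_0^2$ and $O_\infty^2$, where $O_0=F[[t]]$ and $O_\infty=F[[t^{-1}]]$. The neighbours of each base vertex are labelled by $\PP^1(F)$, and the ray towards an end starts with the neighbour labelled by the reduction of this end. By (\ref{D}), the vertex $D(u,v)o_0$ is the neighbour of $o_0$ labelled $u$, and $D(u,v)o_\infty$ is the neighbour of $o_\infty$ labelled $v$.

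It follows from (\ref{G}) that $G_{p+(\varepsilon,\eta)}o_0$ does not depend on $\eta$. Hence $G_{(x,y)}o_0$ depends only on $x$. By (ii) these vertices form a geodesic. In the same way the vertices $G_{(x,y)}o_\infty$ depend only on $y$ and form a geodesic.

The ends of these two geodesics define an $A$-orbit $\mathcal O(Z)\subset X$. We write $\theta_0(Z)$ and $\theta_\infty(Z)$ for the ends in the directions $x\to+\infty$ and $y\to+\infty$. Any finite segment of either geodesic depends on finitely many entries of $Z$, so all four ends depend continuously on $Z$.

\begin{thm}\label{Y}
The set $Y=\bigcup_{Z\in\Omega}\mathcal O(Z)$ is compact. If some translates of a table $Z\in\mathcal A$ converge to $Z^*$, then the closure of $\mathcal O(Z)$ contains $\mathcal O(Z^*)$.
\end{thm}

\begin{proof}
Let $\mathcal K=\PGL_2(O_0)\times\PGL_2(O_\infty)$. Let $B(Z)\subset\mathcal K$ be the set of elements carrying the two oriented geodesics preserved by $A$ to those of $Z$. It is a coset of $A\cap\mathcal K$. By continuity of the ends, $B=\bigcup_{Z\in\Omega}B(Z)$ is compact.

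Let $a(x,y)\in A$ be the diagonal element, with powers of $t$ as entries, which translates the two geodesics by $x$ and $y$. For a face $p$ and $g\in B(Z)$ we have
$$G_p^{-1}\,g\,a(p)\in B\big(Z(\,\cdot+p)\big).$$
Hence translates of $Z$ have the same orbit, and $Y=\Gamma B\cup\Gamma B\,a(1,0)$ is compact.

If translates $Z_n$ of $Z$ converge to $Z^*$, choose $g_n\in B(Z_n)$. Any limit point of the $g_n$ lies in $B(Z^*)$. This gives the second claim.
\end{proof}

\section{Infinite product formulae}

We now show that the substitution (\ref{S}) is induced by the map $t\mapsto t^3$. Put
$$r(t)=\frac{t+\ob}{1+\ob t},\qquad \rho(t)=\begin{pmatrix}r(t)&0\\0&1\end{pmatrix}.$$

\begin{thm}\label{ends}
For both ends $\theta=\theta_0,\theta_\infty$ of an admissible table we have
\begin{equation}\label{mahler}
\theta(SZ)(t)=r(t)\,\theta(Z)(t^3).
\end{equation}
Consequently, if $u=Z(1,0)$ and $v=Z(0,1)$, then
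\begin{equation}\label{lim}
\theta_0(S^nZ)=\ob^nuP(t)+O(t^{3^n}),\qquad \theta_\infty(S^nZ)=\om^nvP(t^{-1})^{-1}+O(t^{-3^n}).
\end{equation}
\end{thm}

\begin{proof}
The main point is the factorisation
\begin{equation}\label{fact}
\rho(t)\,D(u,v;t^3)\,\rho(t)^{-1}=D(\ob u,\om v)\,D(u^2/v,v^2/u)\,D(\om u,\ob v).
\end{equation}
Conjugating by a constant diagonal matrix, we may assume that $v=1$ and $u=z$. Write $E(a,b)=(a+b)D(a,b)$. Direct multiplication gives $z\,E(\ob z,\om)\,E(z^2,z^{-1})=(z^2+\om)H$, where
$$H=\begin{pmatrix}\ob z^2+\om zt+t^2& z(1+t)(\ob+zt)\\ (1+t)(z+\ob t)&1+\om zt+\ob z^2t^2\end{pmatrix},$$
and then
$$H\,E(\om z,\ob)=(z^2+\ob)\begin{pmatrix}z+t^3&z(1+t)(\ob+\om t^2)\\(1+t)(\om+\ob t^2)&1+zt^3\end{pmatrix}.$$
The off-diagonal entries of the last matrix are $z(1+t^3)r(t)$ and $(1+t^3)/r(t)$. The scalar factors agree because
$$(z^2+\om)(z^2+\ob)(z+1)=(\ob z+\om)(z^3+1)(\om z+\ob).$$
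This proves (\ref{fact}).

Now let $p=(n,n)$, and take $u=Z(p+(1,0))$, $v=Z(p+(0,1))$ in (\ref{fact}). By (\ref{S}), the three factors on the right are the matrices (\ref{G}) of the table $SZ$ for the three diagonal steps starting at $3p$. Therefore
$$G_{(3n,3n)}(SZ)(t)=\rho(t)\,G_{(n,n)}(Z)(t^3)\,\rho(t)^{-1}.$$

Work in the trees over $F(\om)$. The point $w=\infty$ is not a value of the table. Hence the ray from the base vertex to the end $G_{(n,n)}(\infty)$ begins with $n$ steps of our geodesic, in each of the two trees. So $G_{(n,n)}(\infty)$ converges to $\theta_0$ in one completion and to $\theta_\infty$ in the other. Since $\rho$ fixes $\infty$, we obtain (\ref{mahler}).

Finally, the reductions of $\theta_0(Z)$ and $\theta_\infty(Z)$ are $Z(1,0)$ and $Z(0,1)$, and
$$r(t)=\ob\,\frac{1+\om t}{1+\ob t}=\om\,\frac{1+\ob t^{-1}}{1+\om t^{-1}}.$$
Iterating (\ref{mahler}) gives (\ref{lim}).
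\end{proof}

\begin{corollary}\label{toep}
Let $u,v\in\overline{\F}_2^{\,\times}$ be such that the order of $u/v$ is not a power of $3$. Then the Toeplitz determinants of the sequence (\ref{c}) satisfy $T_{m,n}\neq0$ for all $|m|\le n$.
\end{corollary}

\begin{proof}
Choose $F$ containing $u,v,\om$. Apply $S^{3j}$ to the table (\ref{seed}) and pass to a limit point as $j\to\infty$. By (\ref{lim}) we get an admissible table with $\theta_0=uP(t)$ and $\theta_\infty=vP(t^{-1})^{-1}$.

Put $x=n+m\geq0$ and $y=n-m\ge0$. The vertices number $x$ and $y$ on the two geodesics are the classes of the lattices
\begin{align*}
\Lambda_0&=\{(N,Q)\in O_0^2:\ N-Q\theta_0\in t^xO_0\},\\
\Lambda_\infty&=\{(N,Q)\in O_\infty^2:\ N-Q\theta_\infty\in t^{-y}O_\infty\}.
\end{align*}
So $G_{(x,y)}$ has a lift $g\in\mathrm{GL}_2(F[t,t^{-1}])$ with $gO_0^2=\Lambda_0$. Comparing determinants, we find $gO_\infty^2=t^n\Lambda_\infty$.

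Suppose that $T_{m,n}=0$. Then there is a polynomial $Q\ne0$ of degree less than $n$ such that $Q\theta_0$ and $Q\theta_\infty$ have the same coefficients at $t^m,\dots,t^{m+n-1}$. Let $N$ be the sum of the terms of $Q\theta_0$ of degree less than $m$ and the terms of $Q\theta_\infty$ of degree at least $m$. Then
$$N-Q\theta_0\in t^{m+n}O_0,\qquad N-Q\theta_\infty\in t^{m-1}O_\infty,$$
which means that $(N,Q)\in\Lambda_0\cap t^{n-1}\Lambda_\infty$. Thus $g^{-1}(N,Q)^T$ is a non-zero vector of Laurent polynomials lying in both $O_0^2$ and $t^{-1}O_\infty^2$. This is impossible.
\end{proof}

\section{Compact orbits and quaternion algebras}

It remains to show that the orbits in $Y$ have neither of the two algebraic origins. We first record why quaternionic orbits are bounded.

\begin{lemma}\label{cpt}
Fix $k$, $C$ and $C_K\cong\PP^1_K$ as in the Introduction. The union $X_C$ of the orbits with ends in $C(k_0)$ and $C(k_\infty)$ is compact. In particular, the closure of a quaternionic orbit consists of quaternionic orbits.
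\end{lemma}

\begin{proof}
We may assume that $X_C$ is non-empty. Then
$$\mathcal H=\mathrm{Aut}\,C(k_0)\times\mathrm{Aut}\,C(k_\infty)\cong\PGL_2(k_0)\times\PGL_2(k_\infty)$$
is a subgroup of $G$ which acts transitively on the quadruples of ends in question. So $X_C=\Gamma\mathcal HgA$ for some $g\in G$.

The group $\mathrm{Aut}\,C$ is anisotropic over $k$. We use the theorem of Behr and Harder that $S$-arithmetic subgroups of an anisotropic semisimple group over a function field are cocompact (see \cite[Ch.~I, \S3.2]{M2}), with $S$ the two places below $0$ and $\infty$. No other place of $K$ lies above $S$, so such a subgroup has a subgroup of finite index contained in $\Gamma$. Hence the image of $\mathcal H$ in $X$ is compact. Finally, $g^{-1}\mathcal Hg\cap A\cong k_0^\times\times k_\infty^\times$ is cocompact in $A\cong K_0^\times\times K_\infty^\times$.
\end{proof}

Let $P_b(t)$ be the product of the first $b$ factors of (\ref{P}), so that
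$$P(t)=P_b(t)P(t^{3^b}).$$

\begin{lemma}\label{trans}
The series $P$ is transcendental over $\overline F(t)$. If $\lambda\in\overline F^\times$ and $P(\lambda t)=h(P(t))$ for some $h\in\PGL_2(\overline F(t))$, then the order of $\lambda$ is a power of $3$.
\end{lemma}

\begin{proof}
Let $b\ge1$ and $\nu=3^b$, let $e$ be a non-zero integer, and let $U$ be a rational function with no zeros or poles at roots of unity of 3-power order. We claim that no rational function $R\neq0$ satisfies
\begin{equation}\label{R}
R(t)=R(t^\nu)\,P_b(t)^e\,U(t).
\end{equation}
Indeed, let $\zeta$ have order $3^j$ with $j\ge1$. Exactly one factor of (\ref{P}) has a zero or a pole at $\zeta$. It is a simple zero if $\zeta^{3^{j-1}}=\ob$, and a simple pole otherwise. Iterating (\ref{R}), and using that $\nu$ is odd, we get
$$\mathrm{ord}_\zeta R=\mathrm{ord}_1R\pm e .$$
Both signs occur for every $j$. So $R$ would have infinitely many zeros or poles, which proves the claim.

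Suppose that $P$ is algebraic of degree $e$, and let $R$ be the constant term of its monic minimal polynomial. Substituting $t^3$ for $t$ and using $P(t^3)=P(t)/P_1(t)$, we get another monic equation of degree $e$ for $P$. Hence $R(t)=R(t^3)P_1(t)^e$, contrary to the claim.

For the second statement, note that $P(\zeta t)/P(t)$ is rational when $\zeta$ has 3-power order. So it is enough to exclude the case when $\lambda\ne1$ has order prime to 3. Choose $b$ with $\lambda^\nu=\lambda$, and write $h_t$ to show the dependence of $h$ on $t$. The functional equations of $P(t)$ and $P(\lambda t)$ give
$$h_t\big(P_b(t)\,w\big)=P_b(\lambda t)\,h_{t^\nu}(w)$$
for $w=P(t^\nu)$. By transcendence this holds identically in $w$.

Therefore the zero and the pole of $h$ both satisfy $w(t)=P_b(t)w(t^\nu)$. By the claim they are $0$ and $\infty$ in some order. So $P(\lambda t)=R(t)P(t)^{\pm1}$ with $R$ rational. This $R$ satisfies (\ref{R}) with $e=\mp1$ and $U(t)=P_b(\lambda t)$, a contradiction.
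\end{proof}

\begin{thm}\label{main}
For every even $q\ge16$, the non-empty compact $A$-invariant set $Y\subset X$ contains no compact orbit and no quaternionic orbit.
\end{thm}

\begin{proof}
Let $Z\in\Omega$. For each $n$ some translate of $Z$ lies in $S^n\mathcal A$. Take a limit point $Z^*$ of these translates. By (\ref{lim}),
$$\theta_0=\theta_0(Z^*)=uP(t),\qquad\theta_\infty=\theta_\infty(Z^*)=vP(t^{-1})^{-1}$$
for some $u,v\in M$. By Theorem \ref{Y} and Lemma \ref{cpt}, it is enough to show that $\mathcal O(Z^*)$ is neither compact nor quaternionic.

If it were compact, a non-trivial element of $\Gamma$ would fix $\theta_0$. This is impossible since $\theta_0$ is transcendental.

Suppose that $\theta_0\in C(k_0)$ and $\theta_\infty\in C(k_\infty)$, with $k$ and $C$ as in the Introduction. By L\"uroth's theorem the compositum $Fk$ is a rational function field over $F$. Choose a generator with its zero below the place $0$ and its pole below $\infty$. It has no other zeros or poles in $K$, so $Fk=F(t^d)$ for some $d\ge1$. There are two cases.

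\medskip\noindent\emph{Case 1: $d$ is even.}
The derivation $\partial=d/dt$ vanishes on $k_0$ and $k_\infty$. Extend the constants to $F(\om)$, and let $\partial$ act on the structure sheaf of $C\otimes_kF(\om)(t)$ through the second factor. Then $\partial w$ is a polynomial in $w$, and $\partial(1/w)$ is a polynomial in $1/w$. Hence $\partial w=\alpha w^2+\beta w+\gamma$ with $\alpha,\beta,\gamma\in F(\om)(t)$. It follows that $\theta_0$ and $\theta_\infty$ satisfy the same Riccati equation
\begin{equation}\label{ric}
\theta'=\alpha\theta^2+\beta\theta+\gamma .
\end{equation}

On the other hand,
$$\frac{tP_1'(t)}{P_1(t)}=\frac t{1+t+t^2}=\frac t{1+t}+\frac{t^3}{1+t^3}.$$
So the logarithmic derivative of (\ref{P}) telescopes to $P'/P=1/(1+t)$, and
$$\theta_0'=\frac{\theta_0}{1+t},\qquad\theta_\infty'=\frac{\theta_\infty}{t(1+t)}.$$
A transcendental series satisfies at most one equation of the form (\ref{ric}). These two equations are different, which is a contradiction.

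\medskip\noindent\emph{Case 2: $d$ is odd.}
Now $K/k$ is separable. Every $k$-embedding of $K$ into its algebraic closure preserves $F(t^d)$ and its two distinguished places, and so sends $t$ to a constant multiple of $t$. Hence there is a finite field $F'\supset F(\om)$ such that $F'(t)/k$ is Galois. Each element $\sigma$ of the Galois group acts on the constants and sends $t$ to $\lambda_\sigma t$ with $\lambda_\sigma\in F'$. It extends to $F'((t))$ and fixes $k_0$.

The natural action of $\sigma$ on $C(F'((t)))=\PP^1(F'((t)))$ has the form $w\mapsto g_\sigma(\sigma w)$ with $g_\sigma\in\PGL_2(F'(t))$. Since $\theta_0\in C(k_0)$, we have $g_\sigma(\sigma\theta_0)=\theta_0$. Exchanging $\om$ and $\ob$ inverts $P$, so
$$\sigma\theta_0=\sigma(u)P(\lambda_\sigma t)^{\pm1}.$$
By Lemma \ref{trans} each $\lambda_\sigma$ has 3-power order. Choose $b$ with $\lambda_\sigma^{3^b}=1$ for all $\sigma$, and put $L=uP_b(t)$. Then $\theta_0/L=P(t^{3^b})$, and therefore $\sigma(\theta_0/L)=(\theta_0/L)^{\pm1}$. The M\"obius map
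$$w\mapsto g_\sigma\big(\sigma(L)\,(w/L)^{\pm1}\big)$$
fixes the transcendental element $\theta_0$, so it is the identity. Setting $w=L$ we get $g_\sigma(\sigma L)=L$ for all $\sigma$. Thus $L$ is a $k$-point of $C$, contrary to the assumption.
\end{proof}

Since $A$ is abelian, it preserves a probability measure on $Y$, and we have

\begin{corollary}
For every even $q\ge16$ there is an ergodic $A$-invariant probability measure on $X$ whose support is compact and disjoint from all compact and all quaternionic orbits.
\end{corollary}

\section{Concluding remarks}

The Pad\'e table of a single power series lives on a half-plane, and is constant along its boundary row. A counterexample to the $t$-adic Littlewood conjecture must have this boundary, and this is where our construction stops.

The substitution (\ref{S}) does preserve a constant boundary row, say with value $u$. However, it places the values $\om u$ and $\ob u$ next to it, which violates (i). At the following step the ratio $z^3$ in the proof of Theorem \ref{sub} equals 1, so a zero appears in the number wall. Each further step enlarges the block of zeros. The conjecture in characteristic two therefore remains open.

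The fields $\F_2$, $\F_4$ and $\F_8$ are not covered by Theorem \ref{main}, because for them the order of $M$ is a power of 3. The case of $\F_2$ would be especially interesting in view of Lunnon's conjecture.

Finally, the distribution relation for $1/(1+z)$ exists for all roots of unity of odd order, but only for cube roots does it have the four terms which the cross rule can accommodate. It is natural to ask whether other lattice equations with more neighbours have similar monomial substitutions, and what bounded orbits these would give in higher rank.

\end{document}
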